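# The optimal lower bound for the Kadison constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathai bounded the Kadison constant of a rationally twisted group C\*-algebra from below, assuming the Baum–Connes conjecture, finite cohomological dimension, absence of torsion, and vanishing of the Dixmier–Douady class. We remove the last two assumptions and find the best possible constant in every dimension. We also show that the dimension assumption cannot be dropped: Mathai's conjecture on spectral gaps fails for an elliptic differential operator on the universal cover of a closed manifold whose fundamental group is Thompson's group $F$.

## 1. Introduction

Let $\Gamma$ be a countable group and $\sigma$ a multiplier on $\Gamma$, that is, a normalized $U(1)$-valued 2-cocycle. Write $\delta(\sigma)\in H^3(\Gamma;\mathbb Z)$ for its Dixmier–Douady class and $\tau$ for the canonical trace on $C_r^*(\Gamma,\sigma)$. The *Kadison constant* is
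$$C_\sigma(\Gamma)=\inf\{\tau(P): P\neq0\text{ a projection in }C_r^*(\Gamma,\sigma)\otimes\mathcal K\}.$$
We call $\sigma$ *rational* if its class has finite order. Up to a coboundary it then takes values in the group $\mu_q$ of $q$-th roots of unity, for some $q$.

Conjecture A of Mathai [M1] asserts that, for rational $\sigma$, a self-adjoint $(\Gamma,\bar\sigma)$-invariant elliptic operator on a $\Gamma$-cover of a closed manifold has finitely many spectral gaps in every bounded interval. By Brüning and Sunada [BS], this holds when $C_\sigma(\Gamma)>0$.

### Previous results

The best explicit general bound I know is Theorem B of [M1]. Suppose that $\Gamma$ is torsion-free and satisfies the twisted Baum–Connes conjecture, that $H^j(\Gamma;\mathbb Q)=0$ for $j>\ell$, and that $\sigma^q=1$ and $\delta(\sigma)=0$. Then
$$C_\sigma(\Gamma)^{-1}\le q^{\ell(\ell+1)/2}\prod_{0\le i<j\le\ell}(2^j-2^i).\tag{1}$$
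The proof there allows $\ell$ to be replaced by $\lfloor\ell/2\rfloor$. The range of the trace has been computed in special cases, including $\mathbb Z^2$ [Ri], surface and Fuchsian groups [CHMM, MM], and groups of aspherical manifolds of dimension at most four [M2].

For groups with torsion, Roy [Ro] showed that the denominators of trace values need not divide the least common multiple of the orders of the finite subgroups. Lück [Lü] showed that, under Baum–Connes, the untwisted trace takes values in the ring obtained from $\mathbb Z$ by inverting those orders. This gives positivity when $K_0$ is finitely generated, but no explicit bound.

### New results

Fix a $\mu_q$-valued multiplier $\sigma$, and let $1\to\mu_q\to G\to\Gamma\to1$ be the central extension it defines. Then $C_r^*(\Gamma,\sigma)$ is a direct summand of $C_r^*(G)$, on which $\tau=q\,\tau_G$. We assume:

**(BC)** The summand $K_0(C_r^*(\Gamma,\sigma))$ lies in the image of the assembly map $\mu:K_0^G(\underline EG)\to K_0(C_r^*G)$.

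This follows from the surjectivity of the twisted assembly map of [M1], whose twisted Dirac operators are $G$-equivariant Dirac operators. It also holds whenever $\Gamma$ satisfies Baum–Connes with coefficients [Oy], for example when $\Gamma$ has the Haagerup property [HK].

Let $N$ be the least common multiple of the orders of the finite subgroups of $\Gamma$, assumed finite. Let $e$ be the least common multiple of the orders of the torsion elements of $G$. If $\Gamma$ is torsion-free, then $N=1$ and $e=q$. With $v_p$ the $p$-adic valuation, put
$$D_m(e)=e^m\prod_{p\mid e}p^{v_p(m!)}.$$

**Theorem 1.** *Assume (BC) and one of the following:*

* *(a) $\underline E\Gamma$ has a model of dimension at most $2m+1$;*
* *(b) $\Gamma$ is torsion-free and $H_{2j}(\Gamma;\mathbb Z)=0$ for all $j>m$;*
* *(c) $\Gamma$ is torsion-free, $\delta(\sigma)=0$, and $H^{2m+2}(\Gamma;\mathbb Q)=0$.*

*Then*
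$$\tau\big(K_0(C_r^*(\Gamma,\sigma))\big)\subseteq\frac1{N D_m(e)}\mathbb Z,\qquad\text{and hence}\qquad C_\sigma(\Gamma)\ge\frac1{N D_m(e)}.$$

Case (c) contains Mathai's theorem, with $m=\lfloor\ell/2\rfloor$. For $m\ge1$ we have $D_m(q)\le q^{2m-1}$, so the exponent is now linear in the dimension. For $\ell=8$ and $q=2$, the right side of (1) exceeds $2\cdot10^{10}$ even after halving $\ell$, whereas $D_4(2)=128$.

Cases (a) and (b) allow any Dixmier–Douady class. Case (a) allows torsion and needs no cocompactness. For $\sigma=1$ it is a quantitative form of Lück's theorem.

By [BS], Theorem 1 implies that a projectively invariant self-adjoint elliptic operator $\mathcal D$ that is bounded below has at most $N D_m(e)\,\tau(1_{(-\infty,\lambda]}(\mathcal D))$ bounded gaps below $\lambda$.

**Theorem 2.** *The bound is optimal for every $m\ge1$.*

1. *For every $q$ there is a torsion-free group $\Gamma$ with a finite $2m$-dimensional classifying space, and a $\mu_q$-valued $\sigma$ with $\delta(\sigma)=0$, such that (BC) holds and $C_\sigma(\Gamma)=1/D_m(q)$.*
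2. *One always has $q\mid e\mid qN$, and every prime factor of $N$ divides $e$. Every triple $(q,N,e)$ with these properties is realized by a pair $(\Gamma,\sigma)$ satisfying (BC) and (a), with $C_\sigma(\Gamma)=1/(N D_m(e))$.*

Thompson's group $F$ is finitely presented and torsion-free, and it has the Haagerup property [Fa].

**Theorem 3.** *For every $q\ge2$ there is a $\mu_q$-valued multiplier $\sigma$ on $F$ with $\delta(\sigma)=0$ and $C_\sigma(F)=0$. Moreover, on the universal cover of any closed spin 5-manifold with fundamental group $F$, there is a nonnegative self-adjoint $(F,\bar\sigma)$-invariant elliptic differential operator with smooth coefficients that has infinitely many spectral gaps in $[0,1]$.*

Thus Conjecture A is false, even when every hypothesis of Mathai's theorem other than finite dimension holds. Infinitely many gaps were known for a Cayley graph of the lamplighter group [GrS], which has unbounded torsion. Our operator is a $4\times4$ system of order 16. I do not settle the conjecture for scalar magnetic Schrödinger operators.

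Hypothesis (BC) remains in Theorem 1. Without it, the case $q=N=1$ would be a statement of Kadison–Kaplansky type, and a counterexample to the Kadison–Kaplansky conjecture has recently been announced [OA].

### Methods and credit

We express the trace as an index pairing with a rational K-theory class, and then bound the denominator of that class. The number $D_m(e)$ is the one in Antieau and Williams's topological period–index bound [AW].

Adams operations are used one skeleton at a time in [RB] to construct regular bundles of controlled rank on orbifolds. Lemma 3.2(i) below is the same mechanism. Used alone, it loses a factor $2^{\lfloor m/2\rfloor}$ when $e\equiv2\pmod4$. Lemma 3.2(ii) removes this loss.

The use of Kan–Thurston groups to produce trace values goes back to Roy [Ro]. Section 5 borrows the decomposition into runs used for lamplighter groups by Dicks and Schick [DS], and the comparison of spectra near zero of Gromov and Shubin [GS].

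## 2. The trace as an index

**Lemma 2.1.** *For $a\in\mathbb Z$ and $0\le j\le m$, the number $D_m(q)\binom{a/q}{j}$ is an integer. If $\gcd(a,q)=1$, the denominator of $\binom{a/q}{m}$ is exactly $D_m(q)$.*

*Proof.* If $p\nmid q$, then $a/q\in\mathbb Z_p$, so its binomial coefficients lie in $\mathbb Z_p$. If $p\mid q$, use
$$\binom{a/q}{j}=\frac{a(a-q)\cdots(a-(j-1)q)}{q^j\,j!}.$$
The numerator is prime to $p$ when $a$ is. ∎

A model for $\underline E\Gamma$ is also a model for $\underline EG$. Let $X$ be a $G$-finite subcomplex of it, with skeleta $X^i$. Its isotropy groups have order dividing $qN$ and exponent dividing $e$.

We use two results of Lück and Oliver [LO, §§2–3]. First, $G$-vector bundles define a multiplicative cohomology theory $K_G^*$ on finite proper $G$-CW pairs, with $K_G^*(G/H\times Y)=R(H)\otimes K^*(Y)$. Second, $X$ carries a $G$-vector bundle $V$ each of whose fibres is a nonzero multiple of the regular representation of the isotropy group.

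Call an integer $k>1$ *admissible* if $k\equiv1\pmod e$. For such $k$, the Adams operation $\psi^k$ is the identity on $R(H)$ for every isotropy group $H$. It therefore acts by $k^j$ on
$$K_G^0(X^{2j},X^{2j-1})=\bigoplus R(H)\otimes\widetilde K^0(S^{2j}).$$
The corresponding groups for odd cells vanish. Hence $K_G^0(X)\otimes\mathbb Q$ is a sum of simultaneous eigenspaces of the admissible $\psi^k$, with eigenvalues $k^j$. A class in the invariant summand, $j=0$, is determined by its restriction to $X^0$.

Let $\rho\in K_G^0(X)\otimes\mathbb Q$ be the invariant component of $[V]/\operatorname{rank}V$. It is the unique invariant class that restricts to $\mathbb C[H]/|H|$ on every orbit $G/H$. In particular it is compatible with restriction to subcomplexes. Call a rational class *integral* if it lies in the image of $K_G^0(X)$.

**Lemma 2.2.** *If $D\rho$ is integral, then $D\,\tau_G(\mu(x))\in\mathbb Z$ for every $x\in K_0^G(X)$.*

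*Proof.* By [BHS], $x$ is represented by an even-dimensional proper cocompact spin$^c$ $G$-manifold $M$, a $G$-bundle $E$, and a $G$-map $f:M\to X$. For $\xi\in K_G^0(X)$, let $I(\xi)\in\mathbb Z$ be the index of the Dirac operator twisted by $E\otimes f^*\xi$ on the compact orbifold $M/G$. Kawasaki's formula (see [Bu, WW]) has the form
$$I(\xi)=\sum_{(g)}\int_{M^g/Z_G(g)}\alpha_g\wedge\operatorname{ch}_g(f^*\xi).$$
The sum runs over the finitely many conjugacy classes with fixed points. The closed forms $\alpha_g$ do not depend on $\xi$, and $\operatorname{ch}_g$ is the equivariant Chern character on $M^g$. By the $L^2$-index theorem for proper actions [WW], $\int_{M/G}\alpha_1=\tau_G(\mu(x))$.

Extend $I$ linearly over $\mathbb Q$. In degree $2j$ one has $\operatorname{ch}_g(\psi^k\xi)=k^j\operatorname{ch}_{g^k}(\xi)$, and $g^k=g$ for admissible $k$. So $\operatorname{ch}_g(f^*\rho)$ vanishes in positive degrees. In degree zero it is the normalized regular character, which is $1$ at $g=1$ and $0$ elsewhere. Thus $I(\rho)=\tau_G(\mu(x))$, and the lemma follows. ∎

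Every class in $K_0^G(\underline EG)$ comes from some $X$, and $\tau=q\tau_G$. So Theorem 1 follows from the next statement.

**Proposition 2.3.** *Under (a), (b) or (c), the class $qN D_m(e)\rho$ is integral for every $X$. In case (a) we use the given model of $\underline E\Gamma$.*

*Proof in case (c).* Here $\underline EG=E\Gamma$, and all isotropy groups equal $\mu_q$. Lifting the transition functions of $E\Gamma\to B\Gamma$ to $G$ gives a Čech 2-cocycle whose class in $H^2(B\Gamma;\underline{U(1)})=H^3(\Gamma;\mathbb Z)$ is $\pm\delta(\sigma)=0$. Hence there is a $G$-line bundle $L$ on $E\Gamma$ on which $\mu_q$ acts by scalar multiplication.

The bundle $L^q$ descends to $B\Gamma$, where $c_1(L^q)^{m+1}=0$ rationally. Thus $y=L^q-1$ satisfies $y^{m+1}=0$ in $K_G^0(X)\otimes\mathbb Q$. Consider
$$\frac1q\sum_{w=0}^{q-1}L^w(1+y)^{-w/q}=\frac1q\sum_{w=0}^{q-1}\sum_{j=0}^m\binom{-w/q}{j}L^wy^j .$$
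This class is invariant, because $\psi^kL=L(1+y)^{(k-1)/q}$ and $\psi^k(1+y)=(1+y)^k$. It restricts to $\mathbb C[\mu_q]/q$ on each orbit, so it equals $\rho$. Now apply Lemma 2.1. ∎

## 3. The denominator of $\rho$ in cases (a) and (b)

Since $K_G^0(X)$ is finitely generated, integrality can be checked after tensoring with $\mathbb Z_p$, one prime $p$ at a time.

### Passage to $p$-adic K-theory

Let $K_p$ be the $p$-completed K-theory spectrum. It has stable Adams operations $\psi^k$ for $k$ prime to $p$. For a space $B$, let $\mathbf K(B)$ be the function spectrum $\operatorname{map}(B_+,K_p)$.

Let $H$ be a finite group. Atiyah's completion theorem [At] shows that $\mathbf K(BH)$ has no odd homotopy, and that
$$R_p(H):=\pi_0\mathbf K(BH)=\varepsilon_H\,(R(H)\otimes\mathbb Z_p).$$
Here $\varepsilon_H$ is the idempotent whose character is the indicator function of the elements of $p$-power order. The ring $R_p(H)$ is local, and it is free of finite rank over $\mathbb Z_p$.

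Let $\mathcal O$ be the category of orbits $G/H$ with $H$ finite. A presheaf of spectra $\mathbf E$ on $\mathcal O$ defines a cohomology theory $\mathbf E^*$ on proper $G$-complexes [DL]. Presheaves, limits and Kan extensions are understood homotopy coherently. We regard $\mathbf K$ as a presheaf on $\mathcal O$ through $G/H\mapsto EG\times_GG/H$. Then $\mathbf K^*(X)=K_p^*(EG\times_GX)$.

**Lemma 3.1.** *There is a unique idempotent $\varepsilon\in K_G^0(X)\otimes\mathbb Z_p$ that restricts to $\varepsilon_H$ on each orbit $G/H$. It satisfies $\varepsilon\rho=\rho$, and the Borel construction gives an isomorphism*
$$\varepsilon\,(K_G^0(X)\otimes\mathbb Z_p)\cong\mathbf K^0(X).$$
*If $p\nmid e$, then $\rho=\varepsilon$.*

*Proof.* Classes vanishing on $X^0$ are nilpotent, which gives uniqueness.

Suppose $\varepsilon$ has been constructed on $X^{i-1}$. Its pullback along an attaching map $G/H\times S^{i-1}\to X^{i-1}$ is an idempotent with value $\varepsilon_H$ at each point. It is therefore the constant class $\varepsilon_H$. So $\varepsilon$ extends to $X^i$. The extension can be chosen idempotent, because idempotents lift modulo nilpotent ideals.

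By uniqueness, $\varepsilon$ is fixed by the admissible $\psi^k$. The characterization of $\rho$ then gives $\varepsilon\rho=\rho$. If $p\nmid e$, then $\varepsilon_H=\mathbb C[H]/|H|$, and the same characterization gives $\varepsilon=\rho$.

The comparison map is an isomorphism on orbits by Atiyah's theorem. The general case follows by induction on cells and the five lemma. ∎

We may therefore assume that $p\mid e$. We regard $\rho$ as an element of $\mathbf K^0(X)[1/p]$, fixed by the admissible Adams operations.

Let $\mathbf Q$ be the cofibre of $\mathbf K\to\mathbf K[1/p]$. Its homotopy presheaves are $R_p\otimes\mathbb Z/p^\infty$ in even degrees and zero in odd degrees. Let $u\in\mathbf Q^0(X)$ be the image of $qN\rho$. By exactness, we must prove that
$$D_m(e)\,u=0.\tag{2}$$

Write $\mathbf Q_{\ge a}$ and $\mathbf Q_{[a,b]}$ for the objectwise Postnikov truncations, and put
$$F^j=F^j(X)=\operatorname{im}\big(\mathbf Q_{\ge2j}^0(X)\to\mathbf Q^0(X)\big).$$
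Then $F^j=0$ when $2j>\dim X$, and $F^1$ consists of the classes that vanish on every orbit. Since $|H|$ divides $qN$ for every isotropy group, $u\in F^1$.

### Raising the filtration

Put $k=1+e$ and $l=1+2e$.

**Lemma 3.2.**

*(i) $(\psi^k-k^j)F^j\subseteq F^{j+1}$.*

*(ii) Suppose that $p=2$ and $e\equiv2\pmod 4$. Then $T_j=l^{1-j}\psi^l-2k^{1-j}\psi^k+1$ satisfies $T_jF^{j-1}\subseteq F^{j+1}$.*

*Proof.* Part (i) holds because $\psi^k-k^j$ is zero on the presheaf $\pi_{2j}\mathbf Q$.

For (ii), put $\mathbf E=\mathbf K_{[2j-2,2j]}$. The homotopy groups of $\mathbf K$ are torsion-free, so $\mathbf Q_{[2j-2,2j]}$ is the cofibre of $\mathbf E\to\mathbf E[1/2]$. It therefore suffices to prove that $T_j$ is null as an endomorphism of the presheaf $\mathbf E$ on $\mathcal O$.

*Step 1: elementary abelian groups.* Let $\mathcal C$ be the full subcategory of the $\infty$-category of spaces on the spaces $BA$, where $A$ is a finite elementary abelian 2-group. Both $\mathbf E$ and $T_j$ are defined on $\mathcal C$. Let $\mathbf R$ be the Eilenberg–Mac Lane presheaf of $\pi_0\mathbf K$ on $\mathcal C$.

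The map $T_j$ acts on $\pi_{2j-2}\mathbf E$ by $1-2+1=0$, and on $\pi_{2j}\mathbf E$ by $l-2k+1=0$. It therefore factors as
$$\mathbf E\to\Sigma^{2j-2}\mathbf R\to\Sigma^{2j}\mathbf R\to\mathbf E.$$
We show that $[\mathbf R,\Sigma^2\mathbf R]=0$.

Let $P=B\mu_2$, a topological abelian group acting on itself by translation. Since $\operatorname{Map}(BA,P)\simeq\operatorname{Hom}(A,\mu_2)\times P$, the homotopy orbit presheaf $\operatorname{Map}(-,P)_{hP}$ is the discrete presheaf $BA\mapsto\operatorname{Hom}(A,\mu_2)$. This set is a natural $\mathbb Z_2$-basis of $R_2(A)$, where $\mathbb Z_2$ denotes the 2-adic integers. Thus
$$\mathbf R\simeq H\mathbb Z_2\wedge\big(\operatorname{Map}(-,P)_{hP}\big)_+ .$$
The connected group $P$ acts trivially on the Eilenberg–Mac Lane spectrum $\mathbf R(P)$. The Yoneda lemma gives
$$[\mathbf R,\Sigma^2\mathbf R]=H^2\big(H\mathbb Z_2\wedge K(\mathbb Z/2,2)_+;\,R_2(\mu_2)\big).$$
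The coefficients are 2-complete, so we may replace $H\mathbb Z_2$ by $H\mathbb Z$. The spectrum $H\mathbb Z\wedge K(\mathbb Z/2,2)_+$ has $H_1=0$ and finite $H_2$, and $R_2(\mu_2)$ is torsion-free. The group vanishes by universal coefficients. Hence $T_j$ is null on $\mathbf E|_{\mathcal C}$.

*Step 2: all isotropy groups.* Let $\mathcal O_2\subseteq\mathcal O$ be the full subcategory of orbits whose isotropy groups are 2-groups. These groups are elementary abelian, because $4\nmid e$. By Step 1, $T_j$ is null on $\mathbf E|_{\mathcal O_2}$.

Let $H\le G$ be finite, with Sylow 2-subgroup $S$. The transfer $R_2(S)\to R_2(H)$ is onto. Indeed, its image is an ideal containing the transfer of $1$, which has odd augmentation and so is a unit.

Dress's induction theorem [Dr], applied to the Green functor $R_2$, now says that the augmented complex obtained by evaluating $R_2$ on the $H$-sets $(H/S)^{\bullet+1}$ is exact. Equivalently, the limit of $R_2$ over the orbit category of 2-subgroups of $H$ is $R_2(H)$, and the higher limits vanish.

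It follows that $\mathbf E$ is the right Kan extension of $\mathbf E|_{\mathcal O_2}$. So a map into $\mathbf E$ that is null on $\mathcal O_2$ is null on $\mathcal O$. ∎

### Proof of (2)

We first show that, for every $X$,
$$D_m(e)\,u\in F^{m+1}(X).\tag{3}$$
Let $r=v_p(e)$, so that $v_p(D_m(e))=\sum_{j=1}^m(r+v_p(j))$. Since $u$ is fixed by $\psi^k$, Lemma 3.2(i) shows that $cu\in F^j$ implies $(k^j-1)cu\in F^{j+1}$ for $c\in\mathbb Z_p$.

If $p^r>2$, then $v_p(k^j-1)=r+v_p(j)$. Starting from $u\in F^1$, we obtain (3).

If $p^r=2$, then $k\equiv3\pmod4$ and $l\equiv5\pmod8$. Let $j$ be even. The operator $T_j$ multiplies $u$ by
$$l^{1-j}-2k^{1-j}+1=l(l^{-j}-1)-2k(k^{-j}-1).$$
On the right, the first term has valuation $2+v_2(j)$ and the second has valuation at least $3+v_2(j)$. So the multiplier has valuation
$$2+v_2(j)=(1+v_2(j-1))+(1+v_2(j)).$$
Apply Lemma 3.2(ii) for $j=2,4,\dots,2\lfloor m/2\rfloor$. If $m$ is odd, finish with part (i), using $v_2(k^m-1)=1$. This proves (3).

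In case (a), $F^{m+1}(X)=0$, and (2) follows.

In case (b), all isotropy groups equal the central subgroup $\mu_q$. The degree zero cohomology of $X$ with coefficients in $\mathbf Q_{[2j,2j]}$ is then
$$\operatorname{Hom}\big(H_{2j}(X/\Gamma;\mathbb Z),\,R_p(\mu_q)\otimes\mathbb Z/p^\infty\big),$$
because the coefficient group is divisible. For $j>m$ there is a $G$-finite $X'\supseteq X$ such that $H_{2j}(X/\Gamma)\to H_{2j}(X'/\Gamma)$ is zero. Restriction then maps $F^j(X')$ into $F^{j+1}(X)$.

Starting from (3), induction on $j$ shows that $D_m(e)u\in F^j(X)$ for all $j>m$ and all $X$. Taking $2j>\dim X$ gives (2). This completes the proofs of Proposition 2.3 and Theorem 1. ∎

## 4. Proof of Theorem 2

(1) For $m\ge2$, Leary's theorem [Le, Theorem A] gives a finite locally CAT(0) cube complex $Y$ of dimension $2m$ and a homology isomorphism $f:Y\to\mathbb{CP}^m$. For $m=1$, take a map of degree one from the 2-torus. In both cases $f$ is surjective on $K_0$.

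Let $\Gamma_0=\pi_1Y$, and let $h$ be the hyperplane class. Put $\sigma=\exp(2\pi iz/q)$, where $z$ is a normalized integer cocycle representing $f^*h$. Then $\delta(\sigma)=0$.

By the twisted $L^2$-index theorem [M1, §2.3 and Appendix], each $x\in K_0(Y)$ gives a class in $K_0(C_r^*(\Gamma_0,\sigma))$ of trace $\langle\exp(\pm f^*h/q),\operatorname{ch}x\rangle$. The sign depends only on conventions. Choose $x$ mapping to the Dolbeault class of $\mathbb{CP}^m$. The trace is then
$$\int_{\mathbb{CP}^m}\operatorname{Td}(\mathbb{CP}^m)\exp(\pm h/q)=\binom{m\pm1/q}{m}.$$
By Lemma 2.1 its denominator is $D_m(q)$. So some integer combination of this class and $[1]$ has trace $1/D_m(q)$.

To realize this value by a projection, put $\Gamma=\Gamma_0*\mathbb F_2$, where $\mathbb F_n$ is the free group of rank $n$. Pull $\sigma$ back along the retraction to $\Gamma_0$. The subalgebra $C_r^*(\Gamma_0*\mathbb F_\infty,\sigma)$ is the reduced free product of $C_r^*(\Gamma_0,\sigma)$ and infinitely many copies of $C(S^1)$.

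Dykema and Rørdam [DR] prove the following. In a reduced free product with respect to faithful tracial states, in which infinitely many factors contain a unitary of trace zero, every $K_0$-class of positive trace is the class of a projection in a matrix algebra. Hence $C_\sigma(\Gamma)\le1/D_m(q)$.

The group $\Gamma$ is the fundamental group of the finite locally CAT(0) cube complex $Y\vee S^1\vee S^1$. It is therefore torsion-free and has the Haagerup property, so (BC) holds. Theorem 1 gives equality.

(2) The stated conditions follow from the theorems of Lagrange and Cauchy. Given such a triple, apply (1) with $e$ in place of $q$, and let $G_e$ be the resulting central extension by $\mu_e$. Let $H$ be a product of cyclic groups of prime order with $|H|=qN/e$. Put
$$G=G_e\times H,\qquad\Gamma=G/\mu_q,$$
where $\mu_q\subseteq\mu_e$, and let $\sigma$ be a cocycle of this extension.

This pair has invariants $(q,N,e)$. The group $\Gamma$ acts properly on the CAT(0) cube complex from (1), so (a) and (BC) hold. Tensor the projection from (1) with the averaging projection of $H$. The result lies over the summand $C_r^*(\Gamma,\sigma)$, and its trace is
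$$\frac{q}{e\,|H|\,D_m(e)}=\frac1{N D_m(e)}.\qquad ∎$$

## 5. Proof of Theorem 3

We construct an elliptic operator whose spectrum near zero is comparable to the singular values of a direct sum of Jordan blocks of all sizes.

### 5.1. The multiplier

View $F$ as the group of dyadic piecewise linear homeomorphisms of $[0,1]$. For $0<x<1$ put
$$s_g(x)=\log_2g'(x^+),\qquad\Delta_g(x)=\log_2g'(x^+)-\log_2g'(x^-).$$
The chain rule gives $s_{gh}=s_g\circ h+s_h$, and likewise for $\Delta$. It follows that the finite sum
$$c(g,h)=\sum_x s_g(hx)\,\Delta_h(x)$$
is a normalized integer 2-cocycle. It is a variant of the discrete Godbillon–Vey cocycle [GhS]. Put $\sigma=\exp(2\pi ic/q)$, so that $\delta(\sigma)=0$.

Choose $t\in F$ with $t(x)>x$ on $(0,1)$, and dyadic points $0<x_1<x_2<x_3<t(x_1)$. Choose $a$ supported in $[x_1,x_2]$ with $a'(x_2^-)=2$, and $b$ supported in $[x_2,x_3]$ with $b'(x_2^+)=2$. Then $\Lambda=\langle a,b\rangle\cong\mathbb Z^2$, and
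$$c(a,b)=0,\qquad c(b,a)=-1.$$

The groups $t^n\Lambda t^{-n}$ are supported in disjoint closed intervals. They generate their direct sum, and $c(g,h)=0$ when $g$ and $h$ lie in different summands. So $C_r^*(F,\sigma)$ contains infinitely many commuting rotation algebras of angle $1/q$, independent with respect to the trace. Each contains a projection of trace $1/q$ [Ri]. Products of $n$ of these have trace $q^{-n}$, so $C_\sigma(F)=0$.

Let $M$ be a closed spin 5-manifold with fundamental group $F$. For example, take the boundary of a regular neighbourhood of a presentation complex in $\mathbb R^6$. As in [M1, §2.1], $c/q$ determines a Hermitian line bundle $L$ with connection on $\widetilde M$. It also determines magnetic translations on $\mathcal H=L^2(\widetilde M,L)$, satisfying $T_gT_h=\bar\sigma(g,h)T_{gh}$.

Below, "invariant" refers to this action, and dimensions are von Neumann dimensions. We identify sections with half-densities when using product coordinates.

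### 5.2. Elliptic operators with prescribed kernels

Pliś [Pl] constructed a fourth order elliptic operator on $\mathbb R^3$, with smooth complex coefficients, that has a nonzero smooth solution of compact support. See also [Hö, §13.6].

**Lemma 5.1.** *There are a finite system $P=(P_1,\dots,P_s)$ of differential operators on $\mathbb R^3$ and a nonzero $\phi\in C_c^\infty(\{|y|<1\})$ with the following properties. The operator $P_1$ is elliptic of order four, the others have order at most one, $P\phi=0$, and*
$$\operatorname{dist}_{L^2}(u,\mathbb C\phi)\le C\|Pu\|$$
*for all $u\in H^4$ supported in $|y|\le2$.*

*Proof.* Let $P_1$ be Pliś's operator, rescaled to have a solution supported in $|y|\le1/2$. Let $P_2$ be multiplication by a smooth function whose zero set is this ball. The common kernel $W$ is nonzero, and it is finite-dimensional by ellipticity.

Suppose $\dim W\ge2$. Choose $0\ne\phi\in W$ and a bump function $\chi$ on a small ball on whose closure $\phi$ does not vanish. If $u\mapsto\chi\,d(u/\phi)$ is nonzero on $W$, append its components to the system. Otherwise $u\mapsto\chi u$ has rank one on $W$, and we append that operator. In either case the common kernel becomes smaller and remains nonzero.

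Repeat until the kernel is a line $\mathbb C\phi$. The inequality follows from the elliptic estimate and Rellich's lemma. ∎

Let $\Sigma$ be a closed surface and $\Sigma\times\mathbb R^3\subset M$ an open embedding. Its full preimage in $\widetilde M$ has the form $\widetilde\Sigma\times\mathbb R^3$. Radial parallel transport identifies $L$ there, equivariantly, with the pullback of $L|_{\widetilde\Sigma}$.

**Lemma 5.2.** *Let $B\ge0$ be an invariant second order elliptic operator on $L|_{\widetilde\Sigma}$, with $0$ isolated in its spectrum. Then there is an invariant elliptic differential operator $A\ge0$ of order eight on $\mathcal H$, with $0$ isolated in its spectrum, such that $\ker A=\ker B\otimes\phi$.*

*Proof.* Let $\theta(y)$ be a real cutoff function equal to $1$ for $|y|\le1$ and supported in $|y|<2$. Extend it by zero to $\widetilde M$. Let $A$ be the operator of the quadratic form
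$$\|P(\theta u)\|^2+\|B^2(\theta u)\|^2+\sum_{i=0}^4\|\nabla^i((1-\theta)u)\|^2 .$$
Its principal symbol is positive. This follows from the first two terms where $\theta\ne0$, and from the last where $\theta\ne1$.

The form vanishes on $\ker B\otimes\phi$. Its first two terms control the distances from $\theta u$ to $L^2\otimes\phi$ and to $\ker B\otimes L^2$. The projections onto these two spaces commute, so these terms control the distance from $\theta u$ to $\ker B\otimes\phi$. The last term controls $\|(1-\theta)u\|$. Thus the form dominates a positive multiple of $\operatorname{dist}(u,\ker B\otimes\phi)^2$. ∎

We apply the lemma twice.

**A torus.** By general position, $\Lambda\subset F$ is represented by an embedded torus $\Sigma=\mathbb R^2/\mathbb Z^2$ in $M$. Its normal bundle is oriented of rank three and has $w_2=0$, so it is trivial. The components of $\widetilde\Sigma$ are planes indexed by $F/\Lambda$.

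The flux through $\Sigma$ is $\pm2\pi/q$, so $L|_{\widetilde\Sigma}$ has an invariant connection with that constant curvature. Take $B=\nabla^*\nabla-2\pi/q$, the Landau Hamiltonian shifted to have lowest eigenvalue zero. On the plane stabilized by $\Lambda$, in the symmetric gauge and with a suitable orientation, its kernel is the Fock space
$$\mathcal F=\{f(z)=f_0(z)\exp(-\pi|z|^2/(2q)) : f_0\text{ entire},\ f\in L^2\}.$$
Let $A$ be the operator given by Lemma 5.2. Let $\mathcal E=\ker A$, and let $\Pi$ be the projection onto $\mathcal E$. Then $\mathcal E$ is the orthogonal sum of the translates of $\mathcal F\otimes\phi$ over $F/\Lambda$.

**A sphere.** Choose distinct $y_0,y_1\in\mathbb R^3$ at which $\phi\ne0$. Let $o_i=(0,y_i)$ be the corresponding points in the tube around the distinguished plane. The points $o_0$ and $to_1$ have distinct images in $M$. So they lie in an open ball $\Omega\subset\widetilde M$ that embeds in $M$: take a thin neighbourhood of a generic arc joining them.

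Embed $S^2\times\mathbb R^3$ in $\Omega$ so that $S^2\times\{\phi\ne0\}$ contains both points. The bundle $L$ is trivial on this sphere, so we may take $B$ to be the ordinary Laplacian, extended equivariantly. Lemma 5.2 gives an operator $A'$ whose kernel has an orthonormal basis $\{T_g\varphi\}_{g\in F}$. Here $\varphi$ is smooth, is supported in $\Omega$, and is nonzero at $o_0$ and $to_1$. Let $\Pi'$ be the projection onto $\ker A'$.

### 5.3. The model operator

For a smooth compactly supported section $\eta$, define a bounded map $[\eta]:\ell^2F\to\mathcal H$ by $\delta_g\mapsto T_g\eta$. It is equivariant for the twisted left regular representation. Let $U_h\delta_g=\bar\sigma(g,h)\delta_{gh}$ be the twisted right translations, and put $U=U_t$. Then
$$[T_t\eta]=[\eta]U,\qquad\Pi'=[\varphi][\varphi]^*.$$

In the tube around the distinguished plane, put $\eta_i=\chi\otimes\beta_i$ for $i=0,1$. Here $\chi\ge0$ is a nonzero radial bump function at $z=0$, and $\beta_i$ is a bump function at $y_i$, scaled so that $\langle\beta_i,\phi\rangle=1$. Then $\Pi\eta_0=\Pi\eta_1$. If the supports are small enough, there are functions $g_0,g_1\in C^\infty(M)$ with
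$$g_0\varphi=\eta_0,\qquad g_1\varphi=T_t\eta_1 .$$

Put $S=\Pi[\eta_0]=\Pi[\eta_1]:\ell^2F\to\mathcal E$. For $0<\epsilon\le1/4$, define an operator on $\mathcal E$ by
$$K=\Pi\,(\epsilon g_0-g_1)\,\Pi'\,\bar g_0\big|_{\mathcal E}=S(\epsilon-U)S^*.\tag{4}$$

Let $f\in\mathcal F$. The sequence $S^*(f\otimes\phi)$ is supported on $\Lambda$. By the mean value property, the absolute values of its entries are a fixed positive multiple of the values of $|f|$ on $\mathbb Z^2$.

This lattice has density $1$, which exceeds the critical density $1/q$ of $\mathcal F$. By the density theorems of Seip and Wallstén [SW], it is a set of sampling and is not a set of interpolation. Hence $S^*$ is an isomorphism onto a closed subspace $p\,\ell^2F$, where $p\ne0,1$ is a projection. This projection is invariant and preserves $\ell^2\Lambda$, so it lies in the von Neumann algebra generated by $U_a$ and $U_b$.

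By (4), $K$ is obtained from
$$J=p(\epsilon-U)p\quad\text{on }p\,\ell^2F$$
by composing on both sides with equivariant isomorphisms that do not depend on $\epsilon$.

By §5.1, the projections $p_n=U^npU^{-n}$ commute and are independent for the trace. They form a nondegenerate Bernoulli sequence. For $n\ge1$ put
$$E_n=(1-p_1)\,p_0p_{-1}\cdots p_{-(n-1)}\,(1-p_{-n})\ne0.$$
For $0\le i<n$, the projection $U^iE_nU^{-i}$ is the event that the maximal run of ones containing $0$ is $[i-n+1,i]$. Runs are almost surely finite, so these projections are orthogonal and sum to $p$.

The operator $pUp$ maps the range of $U^iE_nU^{-i}$ unitarily onto the next range for $i<n-1$, and it kills the last one. Therefore
$$J\cong\bigoplus_{n\ge1}(\epsilon-J_n)\otimes1_{E_n\ell^2F},$$
where $J_n$ is the nilpotent Jordan block of size $n$.

The matrix $\epsilon-J_n$ has $n-1$ singular values that are at least $1-\epsilon$. Its inverse is $\sum_{i<n}\epsilon^{-i-1}J_n^i$, so the remaining singular value lies in $[\epsilon^n/2,\epsilon^n]$.

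For an invariant closed operator $Q$, let $\nu_Q(\lambda)$ be the dimension of the range of $1_{[0,\lambda]}(|Q|)$. We have shown that
$$\nu_J(\lambda)=\kappa_n:=\sum_{i>n}\dim(E_i\ell^2F)\qquad\text{for }\epsilon^{n+1}\le\lambda<\epsilon^n/2.\tag{5}$$
The numbers $\kappa_n$ are finite and strictly decreasing.

### 5.4. The differential operator

On $\mathcal H^4$ define
$$R(f,u,w,v)=\big(Af,\ \ A'u,\ \ A'w+u-\bar g_0f,\ \ Av+(\epsilon g_0-g_1)u\big).$$
This is an invariant elliptic differential operator of order eight. So $\mathcal D=R^*R$ is invariant, elliptic of order 16, self-adjoint and nonnegative.

The subspace $Z=0\oplus0\oplus\ker A'\oplus\ker A$ lies in $\ker R$. Let $R_0$ be the restriction of $R$ to $Z^\perp$. We compare $R_0$ with $K$. All implied constants below are independent of $\epsilon$.

Let $x=(f,u,w,v)$ lie in the domain of $R_0$. The first two components of $Rx$ give
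$$f=\Pi f+O(\|Rx\|),\qquad u=\Pi'u+O(\|Rx\|).$$
Applying $\Pi'$ to the third component gives $u=\Pi'\bar g_0\Pi f+O(\|Rx\|)$. Applying $\Pi$ to the fourth then bounds $K\Pi f$. Since $w\perp\ker A'$ and $v\perp\ker A$, the last two components also bound $w$ and $v$. We obtain
$$\|K\Pi f\|=O(\|Rx\|),\qquad\|x\|=O(\|\Pi f\|+\|Rx\|).\tag{6}$$

Conversely, given $f\in\mathcal E$, put
$$u=\Pi'\bar g_0f,\qquad w=(A')^{-1}(1-\Pi')\bar g_0f,\qquad v=-A^{-1}(1-\Pi)(\epsilon g_0-g_1)u,$$
with the inverses taken on the orthogonal complements of the kernels. The map $f\mapsto x=(f,u,w,v)\in Z^\perp$ is bounded and equivariant, and it satisfies
$$\|x\|\ge\|f\|,\qquad Rx=(0,0,0,Kf).\tag{7}$$

By the variational principle, $\nu_Q(\lambda)$ is the supremum of the dimensions of the closed invariant subspaces of the domain on which $\|Qx\|\le\lambda\|x\|$.

For small $\lambda$, (6) shows that $x\mapsto\Pi f$ carries such a subspace for $R_0$ isomorphically onto one for $K$, with $\lambda$ multiplied by a constant. The map in (7) does the reverse. Combining this with the equivalence of $K$ and $J$, we find $C\ge2$, independent of $\epsilon$, such that
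$$\nu_J(\lambda/C)\le\nu_{R_0}(\lambda)\le\nu_J(C\lambda)\qquad(0<\lambda\le1/C).$$

Now fix $\epsilon<1/(2C^2)$. By (5), $\nu_{R_0}=\kappa_n$ on the nonempty interval
$$I_n=\big(C\epsilon^{n+1},\ \epsilon^n/(2C)\big),\qquad n\ge1.$$
The trace is faithful, so $I_n$ does not meet the spectrum of $|R|$. Since $\kappa_n>\kappa_{n+1}$, there is spectrum between $I_{n+1}$ and $I_n$. The squares of the intervals $I_n$ therefore lie in distinct gaps of $\mathcal D=|R|^2$, and these gaps accumulate at $0$. ∎
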